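\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Distance from Linear Orthomorphisms\\ over Prime Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation $\theta$ of $\F_p$ is an \emph{orthomorphism} if
$\theta(x)-x$ also runs through $\F_p$. Let $d(p)$ be the least number of
values that must be changed to turn some linear orthomorphism into a
different orthomorphism. This is also the least number of rows in an
orthogonal trade of the standard complete set of MOLS of order $p$.
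Cavenagh, Donovan and Demirkale asked whether it is bounded. We prove that
it is not. In fact, $d(p)$ is bounded on a set of primes if and only if some
integer polynomial with no real root has a root modulo each of those primes.
Under the generalised Riemann hypothesis we show that $d(p)=O(\log\log p)$,
and that this is sharp to within a factor of order $\log\log\log p$.

\medskip

\noindent Keywords: orthomorphism, orthogonal trade, MOLS, squared
rectangle, Chebotarev density theorem.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime. A permutation $\theta$ of $\F_p$ is an
\emph{orthomorphism} if $x\mapsto\theta(x)-x$ is a permutation as well. The
simplest examples are the linear maps $x\mapsto\lambda x$ with \emph{slope}
$\lambda\notin\{0,1\}$. Orthomorphisms are a standard source of mutually
orthogonal Latin squares (MOLS); see \cite{Evans}. The \emph{distance}
between two maps is the number of points at which they differ. Distinct
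orthomorphisms are at distance at least $3$, and Cavenagh and Wanless
\cite{CW} found a pair at distance $3$ for each $p\ne5$. Here we require one
member of the pair to be linear. Let $d(p,\lambda)$ be the distance from
$x\mapsto\lambda x$ to the nearest other orthomorphism, and let
$d(p)=\min_\lambda d(p,\lambda)$.

Cavenagh, Donovan and Demirkale \cite{CDD} studied these numbers in the
language of trades. For $k\in\F_p^*$, let $B_p(k)$ be the Latin square with
entry $kr+c$ in cell $(r,c)$. These $p-1$ squares form a complete set of
MOLS. An \emph{orthogonal trade} changes some entries of $B_p(\ell)$ so that
the result is a Latin square that is still orthogonal to $B_p(k)$, for some
$k\ne\ell$. Replacing each row $r$ of $B_p(\ell)$ by row $\phi(r)$ preserves
this orthogonality precisely when $x\mapsto(\ell/k)\phi(x)$ is an
orthomorphism. So $d(p)$ is the least number of rows that an orthogonal trade
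can permute. By \cite[\S4]{CDD}, no orthogonal trade of any shape meets fewer
than $d(p)$ rows. The known bounds, all from \cite{CDD}, are as follows.

\begin{thm}\label{t:known}
If $p\equiv1\bmod6$ then $d(p)=3$. In general $d(p)=O(\log p)$. For integers
$2\le k<p$ we have $d(p,k)\ge\log_kp$.
\end{thm}

It was posed as an open problem in \cite[\S4]{CDD} whether every odd prime
admits an orthogonal trade that permutes a bounded number of rows. We answer
this in the negative, and identify the sets of primes for which the answer is
positive.

\begin{thm}\label{t:main}
The function $d(p)$ is unbounded. It is bounded on a set $\mathcal P$ of odd
primes if and only if some polynomial in $\Z[t]$ with no real root has a root
modulo every prime in $\mathcal P$.
\end{thm}

The slopes behind the first statement of Theorem~\ref{t:known} are the roots
of $t^2-t+1$, while the slope in its last statement is the root of $t-k$. Our
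second result shows that every irreducible polynomial behaves like one of
these two.

\begin{thm}\label{t:dich}
Let $g\in\Z[t]$ be irreducible over $\Q$, with $g(0)g(1)\ne0$. Let
$(p,\lambda)$ range over the pairs for which $\lambda\in\F_p\setminus\{0,1\}$
is a root of $g$.
\begin{enumerate}[(i)]
\item If $g$ has no real root then $d(p,\lambda)$ is bounded.
\item If $g$ has a real root then $d(p,\lambda)\ge c\log p$, where $c>0$
depends only on $g$.
\end{enumerate}
\end{thm}

Our third result concerns the rate of growth. We write $n_p$ for the least
quadratic non-residue modulo $p$, and GRH for the Riemann hypothesis for
Dedekind zeta functions.

\begin{thm}\label{t:growth}\leavevmode
\begin{enumerate}[(i)]
\item For all sufficiently large $p$ we have $d(p)\le8+5\log_2n_p$.
\item There is an infinite sequence of primes along which
\[
d(p)\ge(1-o(1))\frac{\log\log\log p}{\log\log\log\log p}.
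\]
\item Under GRH we have $d(p)=O(\log\log p)$, and there is an infinite
sequence of primes along which
\[
d(p)\ge(1-o(1))\frac{\log\log p}{\log\log\log p}.
\]
\end{enumerate}
\end{thm}

In \S\ref{s:switch} we describe the difference between a linear orthomorphism
and a nearby one by a configuration that makes sense over any field. We give
an obstruction to such configurations and two ways to build them. The three
theorems are deduced in \S\ref{s:proofs}, and \S\ref{s:conclude} records what
remains open.

\section{Switches}\label{s:switch}

Let $F$ be a field, let $\lambda\in F\setminus\{0,1\}$, and put
$(\alpha_1,\alpha_2,\alpha_3)=(1-\lambda,\lambda,-1)$. A \emph{triangle} is a
non-constant triple $(u_1,u_2,u_3)\in F^3$ with
$\alpha_1u_1+\alpha_2u_2+\alpha_3u_3=0$. We say that $u_i$ \emph{occupies
position} $i$ in it. The $\alpha_i$ are nonzero and have sum zero. Hence the
entries of a triangle are distinct, and any map $u\mapsto au+b$ with $a\ne0$
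sends triangles to triangles.

A \emph{$\lambda$-switch} is a nonempty finite set $U\subseteq F$, together
with a set of triangles with entries in $U$, such that every element of $U$
occupies each position exactly once. Its \emph{size} is $|U|$.

\begin{lem}\label{l:switch}
The least size of a $\lambda$-switch in $\F_p$ is $d(p,\lambda)$.
\end{lem}

\begin{proof}
Given a switch, put $\theta(u_3)=\lambda u_2$ for each of its triangles, and
$\theta(x)=\lambda x$ for $x\notin U$. Then
$\theta(u_3)-u_3=(\lambda-1)u_1$. So $\theta(x)$ and $\theta(x)-x$ map $U$
onto $\lambda U$ and $(\lambda-1)U$ respectively. Thus $\theta$ is an
orthomorphism, and it differs from $\lambda x$ exactly on $U$.

Conversely, let $\theta$ be an orthomorphism that differs from $\lambda x$
exactly on a nonempty set $U$. The permutations $\phi(x)=\theta(x)/\lambda$
and $\psi(x)=(\theta(x)-x)/(\lambda-1)$ fix precisely the points outside $U$.
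The triples $(\psi(x),\phi(x),x)$ with $x\in U$ therefore form a switch.
\end{proof}

\subsection{An obstruction from the real numbers}

The matrix in the next proof is essentially the one used for integer slopes
in \cite[\S3]{CDD}. We treat the slope as a variable and look at real roots.
Let $\|f\|$ denote the sum of the absolute values of the coefficients of $f$.

\begin{lem}\label{l:obstruct}
For each $m\ge3$ there is a set $\mathcal F_m\subseteq\Z[t]$ of at most
$m2^mm!$ polynomials with the following properties.
\begin{enumerate}[(a)]
\item Each $f\in\mathcal F_m$ has degree less than $m$, satisfies
$\|f\|\le4^m$, and has no real root outside $\{0,1\}$.
\item If a field $F$ contains a $\lambda$-switch of size at most $m$, then
$f(\lambda)=0$ in $F$ for some $f\in\mathcal F_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $3\le s\le m$, and let $\phi,\psi$ be permutations of $\{1,\dots,s\}$
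that generate a transitive group. Let $A(t)$ be the $s\times s$ matrix of the
linear map
\[
v\mapsto v-t\,(v\circ\phi)-(1-t)\,(v\circ\psi),
\]
and let $f(t)$ be the determinant left after deleting its last row and
column. We form $\mathcal F_m$ by taking one pair $(\phi,\psi)$ from each
class under simultaneous conjugation. As there are at most $2^s$ cycle types
for $\phi$, each $s$ contributes at most $2^ss!$ polynomials. Clearly
$\deg f<m$. The norms of the entries in any row of $A(t)$ total at most $4$,
so $\|f\|\le4^m$.

All row sums and column sums of $A(t)$ vanish. So a constant can be
subtracted from any null vector to make its last coordinate zero, and the
last equation of $A(t)v=0$ follows from the others. Hence, over any field,
$f(t)=0$ if and only if $A(t)$ has a non-constant null vector.

Suppose that $t\in\R\setminus\{0,1\}$ and that $v$ is a real null vector.
Then
\[
\sum_iv_i^2=\sum_i\big(tv_{\phi(i)}+(1-t)v_{\psi(i)}\big)^2
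=\sum_iv_i^2-t(1-t)\sum_i\big(v_{\phi(i)}-v_{\psi(i)}\big)^2.
\]
Thus $v\circ\phi=v\circ\psi$, and so both equal $v$. By transitivity $v$ is
constant. This proves (a).

For (b), take a smallest $\lambda$-switch $U$. Its triangles define
permutations $\phi:u_3\mapsto u_2$ and $\psi:u_3\mapsto u_1$ of $U$. They
generate a transitive group, since any orbit is itself a switch. The
inclusion $U\to F$ is a non-constant null vector of $A(\lambda)$.
\end{proof}

\subsection{Patches from squared rectangles}

Our constructions use partial switches with four deficient points. Let
$\{i,j,k\}=\{1,2,3\}$ and put $\mu=-\alpha_j/\alpha_k$, so that
$\mu-1=\alpha_i/\alpha_k$. For $e\ne0$, placing $u$, $u+e$ and $u+\mu e$ in
positions $i$, $j$ and $k$ respectively gives a triangle, which we denote by
$[u,e]$. Note that $\mu=\lambda$ when $(i,j,k)=(1,2,3)$.

Let $z\in F\setminus\{0,1,-1\}$. An \emph{$i$-patch} of \emph{ratio} $z$ is a
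finite set $W\subseteq F$ that contains the four \emph{corners} $0,1,z,z+1$,
together with a set of triangles with entries in $W$, such that
\begin{itemize}
\item $0$ and $z+1$ each occupy position $i$ once, and no other position;
\item $1$ and $z$ each occupy positions $j$ and $k$ once, and never position
$i$;
\item every other element of $W$ occupies each position once.
\end{itemize}
Dividing all elements by $z$ turns an $i$-patch of ratio $z$ into one of
ratio $1/z$.

\begin{lem}\label{l:close}
If there is a $1$-patch of ratio $-\lambda$, then there is a $\lambda$-switch
with the same elements.
\end{lem}

\begin{proof}
Add the triangles $(-\lambda,1-\lambda,0)$ and $(1,0,1-\lambda)$.
\end{proof}

Dissections were used to construct Latin trades by Dr\'apal \cite{Dr} and
Szabados \cite{Sz}, and to construct switches of one particular slope in
\cite[\S5]{CDD}. We adapt this idea to arbitrary slopes. A \emph{squaring} of
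a rectangle with integer sides will mean a dissection into squares with
integer sides in which no point is a corner of four squares. Its
\emph{vertices} are the corners of the squares. Every such rectangle has a
squaring, obtained by repeatedly cutting off a square that spans the shorter
side. We also need the following construction of Szabados, in the form given
in \cite[\S5]{CDD}.

\begin{lem}\label{l:sz}
For $n\ge3$, the $n\times(n+3)$ rectangle has a squaring with at most
$3+5\log_4(n+1)$ squares.
\end{lem}

\begin{lem}\label{l:square}
Take a squaring of $[0,a]\times[0,b]$ with $s$ squares. Suppose that $b\ne0$
in $F$ and that the map $(x,y)\mapsto(x\mu+y)/b$ is injective on the
vertices. Then the images of the vertices form an $i$-patch of ratio $a\mu/b$
with $2s+2$ elements.
\end{lem}

\begin{proof}
The corners of each square map to $u$, $u+e$, $u+\mu e$ and $u+e+\mu e$, for
some $u$ and some $e\ne0$. For this square we take the triangles $[u,e]$ and
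$[u+e+\mu e,-e]$. In these, the lower left and upper right corners occupy
position $i$ once. The other two corners each occupy positions $j$ and $k$
once. The four corners of the rectangle therefore behave as required.

Any other vertex is a corner of exactly two squares, which lie in adjacent
quadrants around it. One of these squares supplies position $i$, and the
other supplies positions $j$ and $k$. Finally, counting corners gives
$4s=4+2(|W|-4)$.
\end{proof}

\subsection{Slopes from quadratic residues}

Our first construction closes up a single squared rectangle.

\begin{lem}\label{l:quad}
Suppose that the $a\times b$ rectangle has a squaring with $s$ squares. If
$ab(a+b)<p$ and $-ab$ is a square modulo $p$, then $d(p)\le2s+2$.
\end{lem}

\begin{proof}
Choose $\lambda\in\F_p$ with $\lambda^2=-b/a$. Then $\lambda\notin\{0,1\}$,
because $a+b<p$. Suppose that two distinct vertices differ by $(x,y)$, where
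$x\lambda+y=0$ in $\F_p$. Then $p$ divides $bx^2+ay^2$. This is impossible,
since $0<bx^2+ay^2\le ab(a+b)<p$.

So Lemma~\ref{l:square}, with $\mu=\lambda$, gives a $1$-patch of ratio
$a\lambda/b=-1/\lambda$ with $2s+2$ elements. Hence there is one of ratio
$-\lambda$, and Lemmas~\ref{l:close} and~\ref{l:switch} finish the proof.
\end{proof}

For example, take $p=11$, $a=1$, $b=2$ and $\lambda=3$. Up to scaling, the
resulting orthomorphism sends $0,1,2,3,4,5$ to $4,9,1,3,6,0$ respectively,
and agrees with $3x$ elsewhere.

\subsection{Number fields with no real embedding}

In this subsection $F=\Q(\lambda)$ is a number field with no real embedding,
and we show that it contains a $\lambda$-switch. Let $H_i$ be the set of
ratios of $i$-patches in $F$. Since $\Q(\mu)=F$, the number $\mu$ is
irrational. Thus Lemma~\ref{l:square} applies to every squaring, and in
particular $\mu\in H_i$.

We build new ratios by taking sums and reciprocals, as Freiling and Rinne
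\cite{FR} and Laczkovich and Szekeres \cite{LS} did when tiling a square with
similar rectangles. Patches placed side by side may have unwanted elements in
common. The next lemma prevents this by putting squared strips between them.
It also lets us pass from one kind of patch to another.

\begin{lem}\label{l:glue}
Let $z_1,\dots,z_N\in H_i$, where $N\ge1$. The following holds for all
sufficiently large primes $M$. Let $0=S_0<S_1<\dots<S_{N+1}\le M$ be
integers, and put
\[
z=z_1+\dots+z_N+\mu S_{N+1}/M.
\]
\begin{enumerate}[(a)]
\item If $z\notin\{0,1,-1\}$ then $z\in H_i$.
\item If $S_{N+1}<M$ then $z\in H_i$ and $(z+\mu)/(\mu-1)\in H_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i$-patches $W_1,\dots,W_N$ of ratios $z_1,\dots,z_N$. Let $G$ be the
additive group generated by $1$, $\mu$ and all the elements of these patches.
As $G$ is finitely generated, $\Z\mu+\Z$ has finite index in
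$G\cap(\Q\mu+\Q)$. Let $M$ be a prime that does not divide this index. For
integers $x$ and $y$, we then have $(x\mu+y)/M\in G$ if and only if
$x\equiv y\equiv0\bmod M$. We may therefore say that the elements of
$(x\mu+y)/M+G$ have \emph{class} $(x,y)$, read modulo $M$.

Put $Z_h=z_1+\dots+z_h$, with $Z_0=0$. For $0\le h\le N$, take a squaring of
$[S_h,S_{h+1}]\times[0,M]$, and let $X_h$ be the image of its vertices under
\[
(x,y)\mapsto Z_h+(x\mu+y)/M.
\]
By Lemma~\ref{l:square}, $X_h$ is a translate of an $i$-patch. For
$1\le h\le N$, let $Y_h=W_h+Z_{h-1}+\mu S_h/M$. Consider the sequence
\[
X_0,\ Y_1,\ X_1,\ \dots,\ Y_N,\ X_N.
\]
If a term is a translate of a patch of ratio $w$, then the translates of its
corners $w$ and $w+1$ are the translates of the corners $0$ and $1$ of the
next term. At each of these shared points, one term supplies position $i$ and
the other supplies positions $j$ and $k$. So the union is an $i$-patch of
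ratio $z$, provided that the terms have no other elements in common.

Every element of $Y_h$ has class $(S_h,0)$, where $0<S_h<M$. Hence
$Y_1,\dots,Y_N$ are disjoint. The only elements of $X_0,\dots,X_N$ with this
class come from the vertices $(S_h,0)$ and $(S_h,M)$, and these are the
shared points. Now suppose that an element of $X_h$ and an element of
$X_{h'}$ have the same class, where $h<h'$. There are two possibilities.
\begin{itemize}
\item We have $h'=h+1$, and both elements come from the line $x=S_{h'}$.
Their difference lies in $z_{h'}+\{0,1,-1\}$.
\item We have $h=0$ and $h'=N$, and the elements come from the lines $x=0$
and $x=M$. Their difference lies in $z+\{0,1,-1\}$.
\end{itemize}
In both cases the difference is nonzero. This proves (a).

Suppose that $S_{N+1}<M$. Then $z$ has class $(S_{N+1},0)\ne(0,0)$, so
$z\notin\{0,1,-1\}$ and (a) applies. In the patch just constructed, the only
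elements of class $(0,0)$ are $0$ and $1$, and the only elements of class
$(S_{N+1},0)$ are $z$ and $z+1$. Hence $1-\mu$ and $z+\mu$ are distinct and
do not belong to it.

Add the triangles $[1,-1]$ and $[z,1]$, whose entries in positions $i,j,k$
are $1,0,1-\mu$ and $z,z+1,z+\mu$. Now $1-\mu$ and $z+\mu$ occupy only
position $k$, while $0$ and $z+1$ occupy only positions $i$ and $j$. All
other elements occupy each position once. The map
$u\mapsto(u+\mu-1)/(\mu-1)$ turns this configuration into a $k$-patch of
ratio $(z+\mu)/(\mu-1)$.
\end{proof}

Let $V=F\otimes_\Q\R$. This real algebra is a product of copies of $\C$. It
contains $F$ as a dense subset, and the nonzero elements of $F$ are units of
$V$.

\begin{lem}\label{l:dense}
The set $H_1$ is dense in $V$.
\end{lem}

\begin{proof}
Let $C_i$ be the closure of $H_i$ in $V$. Take $S_h=h$ in
Lemma~\ref{l:glue}(b) and let $M\to\infty$. For all $z_1,\dots,z_N\in H_i$ we
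obtain
\begin{equation}\label{e:limit}
z_1+\dots+z_N\in C_i\qquad\text{and}\qquad
\frac{z_1+\dots+z_N+\mu}{\mu-1}\in C_k.
\end{equation}
In particular, $C_i$ is closed under addition. Since $H_i$ is closed under
taking reciprocals, $C_i$ contains the inverse of each unit that it contains.
For $z\in H_i$ and positive integers $a$ and $b$, we deduce in turn that
$b/z$, $z/b$ and $az/b$ lie in $C_i$. So $C_i$ is a closed convex cone.

Next take $z_1=\dots=z_N=z$ in \eqref{e:limit}, divide by $N$, and let
$N\to\infty$. This gives $z/(\mu-1)\in C_k$. Thus
\begin{equation}\label{e:move}
(\alpha_k/\alpha_i)\,C_i\subseteq C_k\qquad\text{whenever }i\ne k.
\end{equation}
Let $z\in H_1$, let $k\in\{2,3\}$, and put $\beta=\alpha_1/\alpha_k$. Applying
\eqref{e:move} to $1/z$ gives $1/(\beta z)\in C_k$, so $\beta z\in C_k$. A
second application of \eqref{e:move} gives $\beta^2z\in C_1$. Therefore $C_1$
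is closed under multiplication by
\[
A=(1-\lambda)^2/\lambda^2\qquad\text{and}\qquad B=(1-\lambda)^2.
\]

We now use a classical observation that goes back to Poincar\'e. The image
$\rho$ of $B$ in any factor $\C$ of $V$ is the square of a non-real number,
so $\rho\notin[0,\infty)$. Hence $\operatorname{Re}\rho^n\le0$ for some
$n\ge1$. The polynomial
\[
t^{2n}-2(\operatorname{Re}\rho^n)t^n+|\rho|^{2n}
\]
vanishes at $\rho$, and has non-negative coefficients and a positive constant
term. Multiplying these polynomials over all factors of $V$ shows that $-1$
is a non-negative real combination of powers of $B$. So $-C_1\subseteq C_1$,
which makes $C_1$ a real subspace of $V$.

Finally, $\Q[A,B]$ is a subfield of $F$. It contains $\lambda^2=B/A$, and
hence also $\lambda=(1+\lambda^2-B)/2$, so it equals $F$. It follows that
$C_1$ is an ideal of $V$. This ideal contains the unit $\lambda$, so $C_1=V$.
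\end{proof}

\begin{thm}\label{t:char0}
If $\Q(\lambda)$ is a number field with no real embedding, then it contains a
$\lambda$-switch.
\end{thm}

\begin{proof}
The ordered bases of $V$ in which $-\lambda$ has positive coordinates form a
nonempty open set. By Lemma~\ref{l:dense}, one of them consists of elements
of $H_1$. It is then a basis of $F$ over $\Q$, so the coordinates of
$-\lambda$ are rational. Clearing denominators, we find that $-T\lambda$ is a
sum of elements of $H_1$ for some integer $T\ge2$.

Since $\lambda\in H_1$, we can now write $-2\lambda=z_1+\dots+z_N$ with every
$z_h\in H_1$. Lemma~\ref{l:glue}(a), with $\mu=\lambda$ and $S_{N+1}=M$, gives
$-\lambda\in H_1$. The result follows from Lemma~\ref{l:close}.
\end{proof}

Lemma~\ref{l:obstruct} supplies the converse. So in characteristic zero, a
$\lambda$-switch exists exactly when $\lambda$ is algebraic and has no real
conjugate.

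\section{Proofs of the main theorems}\label{s:proofs}

We begin with the result on individual polynomials.

\begin{proof}[Proof of Theorem~\ref{t:dich}]
(i) Let $\xi$ be a complex root of $g$. By Theorem~\ref{t:char0} there is a
$\xi$-switch $U\subseteq\Q(\xi)$. Choose a positive multiple $D$ of the
leading coefficient of $g$ such that the ring $R=\Z[1/D][\xi]$ contains $U$,
and also contains $1/(u-u')$ for all distinct $u,u'\in U$. We have
$R\cong\Z[1/D][t]/(g)$. So if $p\nmid D$, there is a homomorphism $R\to\F_p$
with $\xi\mapsto\lambda$. It is injective on $U$, so it carries $U$ to a
$\lambda$-switch. Hence $d(p,\lambda)\le|U|$. For the finitely many other
primes we use $d(p,\lambda)\le p$.

(ii) Put $m=d(p,\lambda)$. By Lemmas~\ref{l:switch} and~\ref{l:obstruct},
some $f\in\mathcal F_m$ has $f(\lambda)=0$ in $\F_p$. The real root of $g$ is
not a root of $f$, so $f$ and $g$ are coprime over $\Q$. Their resultant is
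thus a nonzero multiple of $p$. Estimating the Sylvester determinant by its
rows gives
\[
p\le\|f\|^{\deg g}\,\|g\|^{\deg f}\le\big(4^{\deg g}\|g\|\big)^m.\qedhere
\]
\end{proof}

For $m\ge3$, let $\mathcal G_m$ consist of the non-constant irreducible
factors in $\Z[t]$ of members of $\mathcal F_m$, taken up to sign, with $t$
and $t-1$ omitted. No member of $\mathcal G_m$ has a real root. The content
of each member of $\mathcal F_m$ is at most $4^m$. So
Lemmas~\ref{l:switch} and~\ref{l:obstruct} show that
\begin{equation}\label{e:root}
\text{if $p>4^m$ and $d(p)\le m$, then some $g\in\mathcal G_m$ has a root
modulo $p$.}
\end{equation}

We need two facts about a Galois number field $K$ of degree $n>1$ whose
discriminant has absolute value $\Delta$. First, if $\mathcal S$ is the set
of primes that ramify in $K$, then by \cite[Prop.~6]{Serre},
\begin{equation}\label{e:serre}
\log\Delta\le n\Big(\log n+\sum_{\ell\in\mathcal S}\log\ell\Big).
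\end{equation}
Second, every conjugacy class of $\operatorname{Gal}(K/\Q)$ is the Frobenius
class of an unramified prime $p\le\Delta^{O(1)}$, by \cite{LMO}. Under GRH
this improves to $p=O((\log\Delta)^3)$, by \cite{LO}. The implied constants
are absolute.

\begin{proof}[Proof of Theorem~\ref{t:growth}]
(i) By Burgess's bound \cite{Bu} we have $n_p=O(p^{1/6})$, so $2n_p^3<p$ for
large $p$. We apply Lemma~\ref{l:quad} with $a,b\le n_p$. If $p\equiv1\bmod4$
then $a=b=1$ gives $d(p)\le4$. If $p\equiv3\bmod4$ then we need $ab$ to be a
non-residue. When $n_p\le5$, a row of $n_p$ unit squares gives
$d(p)\le2n_p+2\le8+5\log_2n_p$. Otherwise we take $a=n_p-3$ and $b=n_p$. Then
$a$ is a residue and $b$ is not, and Lemma~\ref{l:sz} gives
\[
d(p)\le8+10\log_4(n_p-2)\le8+5\log_2n_p.
\]

(ii) Let $m\to\infty$, and write $E$ for any quantity that is at most
$m^{(1+o(1))m}$. Then $|\mathcal G_m|\le m|\mathcal F_m|\le E$. Each
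$g\in\mathcal G_m$ divides an integer polynomial $f$ with $\|f\|\le4^m$, so
its Mahler measure is at most $4^m$. Hence its leading coefficient is at most
$4^m$ in absolute value. By \cite{Ma}, its discriminant is at most
$m^m4^{2m^2}$ in absolute value.

Let $\mathcal S$ consist of the primes that are at most $4^m$ or divide one
of these discriminants. Then $\sum_{\ell\in\mathcal S}\log\ell\le E$. Let
$K\subseteq\C$ be the splitting field of the members of $\mathcal G_m$ and of
the polynomials $t^2+\ell$ with $\ell\in\mathcal S$. The primes that ramify
in $K$ are exactly those in $\mathcal S$. The degree $n$ of $K$ is at most
$(m!)^{|\mathcal G_m|}2^{|\mathcal S|}$, so $\log n\le E$. Now
\eqref{e:serre} gives $\log\log\Delta\le E$.

Let $p$ be the least unramified prime whose Frobenius class is that of
complex conjugation. Then $p>4^m$, and $p$ divides neither the leading
coefficient nor the discriminant of any $g\in\mathcal G_m$. The number of
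roots of $g$ modulo $p$ therefore equals the number of its complex roots that
are fixed by conjugation, which is zero. By \eqref{e:root} we have $d(p)>m$.
On the other hand $p\le\Delta^{O(1)}$, so $\log\log p\le E$. That is,
\[
\log\log\log p\le(1+o(1))\,m\log m.
\]
As $p\to\infty$ with $m$, this gives the stated bound.

(iii) Under GRH we have $n_p\le2(\log p)^2$ by \cite{Ba}, so the upper bound
follows from (i). The prime chosen in (ii) now satisfies
$p=O((\log\Delta)^3)$, so $\log p\le E$. Thus
$\log\log p\le(1+o(1))\,m\log m$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Unboundedness follows from Theorem~\ref{t:growth}(ii). Suppose that
$d(p)\le m$ for all $p\in\mathcal P$. Multiply together the members of
$\mathcal G_m$ and the polynomials $t^2+\ell$ for all primes $\ell\le4^m$. The
product has no real root, and by \eqref{e:root} it has a root modulo every
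prime in $\mathcal P$.

Conversely, suppose that $h\in\Z[t]$ has no real root and has a root modulo
every prime in $\mathcal P$. Only finitely many primes divide $h(0)h(1)$. For
any other $p\in\mathcal P$, some non-constant irreducible factor of $h$ has a
root in $\F_p\setminus\{0,1\}$. Applying Theorem~\ref{t:dich}(i) to each of
these finitely many factors shows that $d(p)$ is bounded on $\mathcal P$.
\end{proof}

\section{Concluding remarks}\label{s:conclude}

Our proofs also explain why large values of $d(p)$ are hard to observe. If
$p$ is large and $d(p)>m$, then Theorem~\ref{t:growth}(i) forces every prime
up to $2^{(m-8)/5}$ to be a quadratic residue. So for large $m$, the primes
with $d(p)>m$ have upper density at most $\exp(-e^{cm})$, where $c>0$ is a
constant. Their lower density is nevertheless positive. Chebotarev's theorem,
applied to the field $K$ above, shows that it is at least
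$\exp(-m^{(1+o(1))m})$.

We have not determined the exact maximal order of $d(p)$. Even under GRH, our
bounds differ by a factor of order $\log\log\log p$. If a substantial part of
$\mathcal F_m$ imposes independent conditions on $p$, then the lower bound
should be the truth. We have no proof of this.

\begin{conj}
We have $d(p)=O(\log\log p/\log\log\log p)$.
\end{conj}

One can also ask how isolated a linear orthomorphism can be. For $p\ge11$,
apply Lemma~\ref{l:sz} with $2n+3=p$. Each pair of vertices violates the
injectivity in Lemma~\ref{l:square} for at most one slope $\lambda$. For
every other slope we obtain a $1$-patch of ratio $-\lambda$. Hence
$d(p,\lambda)=O(\log p)$ for all but $O((\log p)^2)$ slopes. We expect that
no exceptions are needed, which would make Theorem~\ref{t:dich}(ii) sharp for
every $g$ with a real root.

\begin{conj}
We have $d(p,\lambda)=O(\log p)$, uniformly in $\lambda$.
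\end{conj}

\end{document}
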